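\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Exa}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\dt}{\Delta t}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\hs}{\widehat\sigma}
\newcommand{\ii}{\mathrm i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Sharp Stability Conditions for Two-Step Stabilizing Correction Splitting Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Hundsdorfer and in\,'t\,Hout gave sufficient conditions for von Neumann stability of their two-step splitting methods on 2D pure diffusion equations with a mixed derivative. We obtain necessary and sufficient conditions for 2D advection-diffusion equations, and for diffusion equations in any dimension. With two implicit terms we also show that stability on the complex scalar test equation implies stability, in a weighted norm, for non-commuting matrices. This covers variable coefficients and Dirichlet conditions, and gives a convergence theorem in which stability is not assumed. A by-product is the answer to a question of in\,'t\,Hout and Mishra on one-step ADI methods in dimensions four and higher.
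\end{abstract}

\section{Introduction}

Spatial discretization of an advection-diffusion equation in $s$ dimensions produces a system
\begin{equation}\label{ode}
u'(t)=F_0(t,u(t))+F_1(t,u(t))+\cdots+F_s(t,u(t)),
\end{equation}
where $F_0$ collects the mixed derivatives and $F_j$, $j\ge1$, the derivatives in direction $j$. We are concerned with methods that are explicit in $F_0$ and implicit in one $F_j$ at a time, and we ask when they are stable for all step-sizes.

\subsection{Two-step methods with stabilizing corrections}

Following an idea of Bruno \& Cubillos \cite{BC1}, Hundsdorfer \& in\,'t\,Hout \cite{HH} introduced modified stabilizing correction methods. The second-order two-step methods of this class read
\begin{equation}\label{method}
\left\{\begin{aligned}
v_0&=\sum_{i=1}^2\Big(a_iu_{n-i}+\dt\,\widehat b_iF_0(t_{n-i},u_{n-i})+\dt\,\check b_i\sum_{j=1}^sF_j(t_{n-i},u_{n-i})\Big),\\
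v_j&=v_{j-1}+\theta\dt\,\big(F_j(t_n,v_j)-F_j(t_{n-1},u_{n-1})\big)\qquad(j=1,\dots,s),\\
u_n&=v_s,
\end{aligned}\right.
\end{equation}
with parameters $\theta>0$, $-1\le\alpha<1$ and
\[
a=(1+\alpha,\,-\alpha),\qquad \widehat b=\tfrac12(3-\alpha,\,-1-\alpha),\qquad \check b=\widehat b+(-\theta,\,\theta).
\]

Let $\gamma\in[0,1]$ bound the relative size of the mixed derivative coefficients. The stability theorem of \cite{HH} concerns 2D pure diffusion with constant coefficients and periodic boundary conditions. For $\alpha=0$ and $\alpha=\frac13$ it states that
\begin{equation}\label{old}
\theta\ge\max\Big\{\frac12,\ \frac{1+\gamma}{2+\sqrt{1+\alpha}}\Big\}
\end{equation}
is sufficient. With advection, the bounds on $\theta$ were estimated there by random sampling, and the convergence theorem of \cite{HH} has stability as a hypothesis.

Two-step ADI methods for 2D diffusion with a mixed derivative go back to Beam \& Warming \cite{BW}. Bruno \& Cubillos \cite{BC2} proved stability of the BDF2 method ($\alpha=\frac13$, $\theta=\frac23$) for 2D advection and for 2D diffusion separately, both with constant coefficients. For one-step methods, von Neumann results are found in \cite{HW07,HW09,HM,GHHP}; see \cite{HWy} for convergence with a mixed derivative.

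\subsection{Outline}

Section~\ref{S2} gives examples and notation. In Section~\ref{S3} we take $s=2$ and find all $(\alpha,\theta,\gamma)$ for which \eqref{method} is stable on a natural class of non-commuting matrices (Theorem~\ref{main}), after which convergence is deduced. Section~\ref{S4} returns to the model problems of \cite{HH}. Theorem~\ref{real} gives the exact condition for 2D advection-diffusion, and solves it for $\theta$ when $\gamma\le0.85$ or $\gamma=1$. Theorem~\ref{dim} settles all higher dimensions. Section~\ref{S5} states what is left open.

\section{Examples and notation}\label{S2}

The {\it Adams2 methods} have $\alpha=0$, the {\it BDF2 methods} have $\alpha=\frac13$, and {\it CNLF} has $\alpha=-1$, $\theta=1$. The schemes that performed well on the Heston model in \cite{HH} are SC2A (Adams2, $\theta=\frac34$) and SC2B (BDF2, $\theta=\frac23$). We write
\[
\lambda=1/(2\theta),\qquad m=1-\alpha,\qquad \nu=1+\alpha .
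\]

Throughout, $F_j(t,u)=A_ju+g_j(t)$, and
\[
X_j=-\theta\dt A_j,\qquad Q_j=I+X_j,\qquad P=Q_1\cdots Q_s,\qquad S=X_1+\cdots+X_s .
\]
Let $\omega$ denote the backward shift, $\omega\eps_n=\eps_{n-1}$, as well as the corresponding complex variable. For $g_j=0$ the corrections are $Q_j(v_j-u_{n-1})=v_{j-1}-u_{n-1}$. Hence the difference of two numerical solutions satisfies $\PP(\omega)\eps_n=0$ for $n\ge2$, with
\begin{equation}\label{P}
\PP(\omega)=(1-\omega)(P-\alpha\omega I-\omega S)+\hs(\omega)(X_0+S),\qquad \hs(\omega)=\lambda\omega(3-\alpha-\nu\omega).
\end{equation}
In the scalar case we write $x_j,p$ for $X_j,P$. The characteristic polynomial is then
\begin{equation}\label{pi}
\pi(\zeta)=\zeta^2\PP(1/\zeta)=(\zeta-1)(p\zeta-\alpha-S)+\lambda\big((3-\alpha)\zeta-\nu\big)(x_0+S).
\end{equation}
The {\it root condition} requires its roots to lie in the closed unit disc, those on the circle being simple.

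If $s=2$, then
\begin{equation}\label{P2}
\PP=X_1(\sigma I+\tau X_2)+(\rho I+\sigma X_2)+\hs X_0
\end{equation}
with $\tau=1-\omega$, $\rho=(1-\omega)(1-\alpha\omega)$ and $\sigma=(1-\omega)^2+\hs$. The one-step {\it Douglas method} is \eqref{method} with the forward Euler prediction. It also has the form \eqref{P2}, with $\rho=\tau=1-\omega$, $\hs=\omega/\theta$ and $\sigma=\tau+\hs$.

\section{Stability and convergence for non-commuting matrices}\label{S3}

Let $s=2$ and let $\|\cdot\|$ be induced by an inner product. We consider matrices of any size such that, for all vectors $u,v$,
\begin{equation}\label{D}
\re\ip{A_ju}{u}\le0\quad(j=1,2),\qquad
|\ip{A_0u}{v}|\le2\gamma\sqrt{\re\ip{A_2u}{u}\,\re\ip{A_1v}{v}} .
\end{equation}
For scalars this is the condition used in \cite{HW07,HH}:
\begin{equation}\label{C}
\re x_1\ge0,\qquad\re x_2\ge0,\qquad|x_0|\le2\gamma\sqrt{\re x_1\,\re x_2}.
\end{equation}
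Errors will be measured by $\|u\|_*=\|Q_2u\|$, a norm that is classical for ADI methods without explicit term \cite[Chap.\,IV]{HV}. Note that $\|u\|\le\|u\|_*$ and $\|X_2u\|\le\|u\|_*$.

\begin{Exa}\label{exa}
Consider, on a rectangle with Dirichlet conditions and with variable real coefficients,
\[
u_t=\sum_{j=1}^2\Big(\partial_j(d_{jj}\partial_ju)+\tfrac12c_j\partial_ju+\tfrac12\partial_j(c_ju)\Big)+2\,\partial_1(d_{12}\partial_2u),\qquad d_{jj}>0 .
\]
On a uniform grid let $D_j$ be the difference quotient from nodes to midpoints, and let $\bar D_j$ be the skew-symmetric central difference. Put
\[
A_j=-D_j^Td_{jj}D_j+\tfrac12(c_j\bar D_j+\bar D_jc_j),\qquad A_0=2\bar D_1d_{12}\bar D_2 .
\]
At each node let $\tilde d_{jj}$ be the harmonic mean of $d_{jj}$ at the two adjacent midpoints in direction $j$. The Cauchy-Schwarz inequality gives $\sum\tilde d_{jj}|\bar D_ju|^2\le\sum d_{jj}|D_ju|^2=-\re\ip{A_ju}{u}$. So \eqref{D} holds as soon as $|d_{12}|\le\gamma(\tilde d_{11}\tilde d_{22})^{1/2}$ at the nodes, whatever the size of the advection terms. \hfill$\Diamond$
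\end{Exa}

\subsection{A frequency condition}

In this subsection $\rho,\sigma,\tau,\hs$ in \eqref{P2} are any real polynomials of degree at most $k$ with $\rho(0)=\sigma(0)=\tau(0)=1$ and $\hs(0)=0$. The key condition is
\begin{equation}\label{F}
\re\big[(\rho+\sigma x)\overline{(\sigma+\tau x)}\big]\ \ge\ \gamma^2|\hs|^2\re x\qquad\text{for }|\omega|=1,\ \re x\ge0 .
\end{equation}

\begin{Lem}\label{nec}
If \eqref{F} fails, then $\PP$ has a zero with $0<|\omega|<1$ for some scalars satisfying \eqref{C} with $\re x_1,\re x_2>0$.
\end{Lem}
\begin{proof}
By continuity the inequality in \eqref{F} also fails at a point with $0<|\omega|<1$, $\re x>0$ and $V=\sigma+\tau x\ne0$. Put $W=\rho+\sigma x$ and $\kappa=\gamma^2|\hs/V|^2\re x$, so that $\re(W/V)<\kappa$. Take
\[
x_2=x,\qquad x_1=2\kappa-W/V,\qquad x_0=-2\gamma^2\,\overline{\hs/V}\,\re x .
\]
Then $\re x_1>\kappa$, $|x_0|=2\gamma\sqrt{\kappa\re x_2}$ and $\PP=x_1V+W+\hs x_0=0$.
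\end{proof}

The converse is proved by a passivity argument, in the spirit of Willems \cite{Wi} and of Dahlquist's theorem that $A$-stability implies $G$-stability \cite{Da}.

\begin{Lem}\label{suf}
Assume \eqref{F}. Assume also that $\sigma+\tau\neq0$ for $|\omega|\le1$, and that $J=(\rho+\sigma)/(\sigma+\tau)$ has positive real part for $|\omega|=1$. Then there is a $K$, depending only on the four polynomials, such that under \eqref{D} every solution of $\PP(\omega)\eps_n=0$ $(n\ge k)$ satisfies
\begin{equation}\label{stab}
\|\eps_n\|_*\le K\max_{0\le i<k}\|\eps_i\|_*\qquad(n\ge k).
\end{equation}
\end{Lem}
\begin{proof}
For an arbitrary sequence $\eps_n$, vanishing for $n<0$, define
\[
V_n=(\sigma+\tau X_2)\eps_n,\qquad W_n=(\rho+\sigma X_2)\eps_n,\qquad U_n=\hs\eps_n,
\]
\[
Y_n=\tfrac12(V_n+W_n),\qquad o_n=\tfrac14\|V_n-W_n\|^2+\gamma^2\re\ip{X_2U_n}{U_n}\ge0 .
\]
By the normalization at $\omega=0$, the number $o_n$ depends only on the $\eps_i$ with $i<n$. Moreover
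\begin{equation}\label{Yo}
\|Y_n\|^2-o_n=\re\ip{W_n}{V_n}-\gamma^2\re\ip{X_2U_n}{U_n}.
\end{equation}

(i) We have $2Y_n=(\sigma+\tau)(J+X_2)\eps_n$. By the minimum principle and continuity, $\sigma+\tau\ne0$ and $\re J\ge c>0$ on a disc $|\omega|\le R$ with $R>1$. On this disc $\|(J+X_2)^{-1}\|\le1/c$, so $Q_2(J+X_2)^{-1}=I+(1-J)(J+X_2)^{-1}$ is bounded uniformly in $X_2$. Cauchy's estimates give
\begin{equation}\label{conv}
Q_2\eps_n=\sum_{i=0}^nH_iY_{n-i},\qquad\|H_i\|\le K_0R^{-i},
\end{equation}
with $K_0$ and $R$ independent of $X_2$.

(ii) Let $|\omega|=1$. For a unit vector $u$ write $X_2u=xu+u'$ with $u'\perp u$, so that $\re x\ge0$. Then
\[
\re\ip{(\rho+\sigma X_2)u}{(\sigma+\tau X_2)u}=\re\big[(\rho+\sigma x)\overline{(\sigma+\tau x)}\big]+\re(\sigma\bar\tau)\|u'\|^2 .
\]
Letting $x\to\infty$ in \eqref{F} shows that $\re(\sigma\bar\tau)\ge0$. The left-hand side is therefore at least $\gamma^2|\hs|^2\re\ip{X_2u}{u}$. By \eqref{Yo} and Parseval's identity, $\sum o_n\le\sum\|Y_n\|^2$ for every geometrically decaying sequence $\eps_n$.

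(iii) Given any sequence and an index $N$, replace $Y_n$ by zero for $n\ge N$ and define a new sequence by \eqref{conv}. The new sequence decays geometrically and agrees with the old one for $n<N$. It thus has the same $o_0,\dots,o_N$, and (ii) yields
\begin{equation}\label{causal}
\sum_{n=0}^No_n\le\sum_{n=0}^{N-1}\|Y_n\|^2 .
\end{equation}

(iv) For a solution of the recursion we have $X_1V_n+W_n+X_0U_n=0$ when $n\ge k$. Take the inner product with $V_n$, and put $y_1=\re\ip{X_1V_n}{V_n}$, $y_2=\re\ip{X_2U_n}{U_n}$. By \eqref{D},
\[
\re\ip{W_n}{V_n}\le-y_1+2\gamma\sqrt{y_1y_2}\le\gamma^2y_2 ,
\]
that is, $\|Y_n\|^2\le o_n$. Inserting this in \eqref{causal} gives $\|Y_N\|^2\le\sum_{n<k}\|Y_n\|^2$ for all $N\ge k$. The $Y_n$ with $n<k$ are bounded by a fixed multiple of $\max_{i<k}\|\eps_i\|_*$, so \eqref{stab} follows from \eqref{conv}.
\end{proof}

\begin{Cor}
The Douglas method with $\theta\ge\frac12$ satisfies \eqref{stab} under \eqref{D}, for every $\gamma\le1$.
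\end{Cor}
\begin{proof}
Here $J=1$, and the left side of \eqref{F} equals $(1-\lambda)|1-\omega|^2|x-1|^2+|\sigma+\tau|^2\re x$. For $|\omega|\le1$ we have $|\sigma+\tau|=|2-(2-1/\theta)\omega|\ge1/\theta\ge|\hs|$.
\end{proof}

\subsection{The two-step methods}

For $\omega=e^{-\ii\phi}\ne1$ put $h=\sin^2(\phi/2)\in(0,1]$ and $\chi=\cot(\phi/2)$, so that $\chi^2=(1-h)/h$. Let
\[
E_0=m+2\alpha h,\qquad\ell=m+2\nu h,\qquad b=\lambda\ell-2h,\qquad\beta=2(1-\lambda)h+2\lambda\alpha(1-h).
\]
For the methods \eqref{method} the quotients $E=\rho/\tau$, $G=\hs/\tau$ and $B=\sigma/\tau$ are
\begin{equation}\label{EGB}
E=E_0+2\ii\alpha h\chi,\qquad G=2\lambda(\alpha-\nu h)-\ii\lambda\ell\chi,\qquad B=\beta-\ii b\chi .
\end{equation}
This gives $\re(E\bar B)=2\nu(1-\lambda)h$. The functions $C=|B|^2+E_0-\gamma^2|G|^2$ and $f=\beta\re(E\bar B)-\frac14(\im E)^2$ become
\begin{align}
C&=(1-\gamma^2)\lambda^2(4+m^2\chi^2)+m(1-4\lambda)+(4+2\alpha-4\nu\lambda)h,\label{Cdef}\\
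f&=2\nu(1-\lambda)h\beta-\alpha^2h(1-h)\nonumber\\
&=4\nu(1-\lambda)^2h^2+\alpha\big(4\nu\lambda(1-\lambda)-\alpha\big)h(1-h).\label{fdef}
\end{align}

\begin{Thm}\label{main}
For method \eqref{method} with $s=2$ and $\gamma\in[0,1]$ the following are equivalent.
\begin{itemize}
\item[\rm(i)] The root condition holds for all complex $x_0,x_1,x_2$ satisfying \eqref{C}.
\item[\rm(ii)] The parameters satisfy
\begin{equation}\label{W}
\alpha\ge0,\qquad|1-1/\theta|\le1/\sqrt{1+\alpha},
\end{equation}
and $C+2\sqrt f\ge0$ for $0<h\le1$.
\item[\rm(iii)] The estimate \eqref{stab} holds with one constant $K$ for all $\dt>0$ and all matrices satisfying \eqref{D}.
\end{itemize}
\end{Thm}
\begin{proof}
We first show that (ii) is equivalent to \eqref{F}. The point $\omega=1$ follows by continuity. Dividing by $|\tau|^2$ and writing $x=\xi+\ii y$ turns \eqref{F} into
\[
\beta(\xi^2+y^2)+C\xi+y\im E+\re(E\bar B)\ge0\qquad(\xi\ge0,\ y\in\mathbb R).
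\]
This requires $\beta\ge0$ for all $h$, that is, $\alpha\ge0$ and $\lambda\le1$. If $\alpha=0$ and $\lambda=1$, it reduces to $C\ge0$, and $f=0$. Otherwise $\beta>0$ for $h<1$, and minimizing over $y$ leaves $\beta\xi^2+C\xi+f/\beta\ge0$. This holds for all $\xi\ge0$ iff $f\ge0$ and $C\ge-2\sqrt f$. Given $\alpha\ge0$ and $\lambda\le1$, formula \eqref{fdef} shows that $f\ge0$ for all $h$ iff $4\nu\lambda(1-\lambda)\ge\alpha$. The last inequality is the second one in \eqref{W}.

Lemma~\ref{nec} now gives (i)$\Rightarrow$(ii), and (iii)$\Rightarrow$(i) is the scalar case. For (ii)$\Rightarrow$(iii) we verify the other assumptions of Lemma~\ref{suf}. We have $B=1-\omega+\lambda\nu\omega+2\lambda m\,\omega/(1-\omega)$. In the unit disc $\re B$ is thus at least the harmonic function $\re(1-\omega+\lambda\nu\omega)-\lambda m$, whose boundary values are $\beta\ge0$. Hence $\sigma+\tau=(1-\omega)(1+B)$ has no zero with $|\omega|\le1$, $\omega\ne1$. At $\omega=1$ it equals $2\lambda m\neq0$, and $J(1)=1$. On the rest of the circle, $|1+B|^2\re J=E_0+\re(E\bar B)+\beta+|B|^2>0$.
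\end{proof}

\begin{Cor}\label{cor}
Condition {\rm(ii)} takes the following forms.
\begin{itemize}
\item[\rm(a)] For $\gamma=0$ it is \eqref{W}. This means $\theta\ge\frac12$ for Adams2, and $4-2\sqrt3\le\theta\le4+2\sqrt3$ for BDF2.
\item[\rm(b)] For $\gamma=1$ it is \eqref{W} together with $\theta\ge2$.
\item[\rm(c)] For Adams2 it is $\gamma\le3\theta-1$ if $\frac12\le\theta\le\frac{22}{41}$, and
\[
\gamma^2\le1-\tfrac49\,\theta\,\big(\sqrt{5\theta+2}-\sqrt{8\theta-4}\,\big)^2\qquad\text{if }\tfrac{22}{41}\le\theta\le2 .
\]
\end{itemize}
\end{Cor}
\begin{proof}
(a) Here $C=|B|^2+E_0>0$.

(b) Letting $h\to0$ shows that $\lambda\le\frac14$ is necessary. Conversely, $C\ge0$ for such $\lambda$.

(c) With $z=\lambda\sqrt{1-\gamma^2}$ we have $C+2\sqrt f=z^2(3+1/h)+8(1-\lambda)h+1-4\lambda$. Its infimum over $h$ increases with $z$. It equals $3z^2+2z\sqrt{8-8\lambda}+1-4\lambda$ for $z^2\le8-8\lambda$, and $4z^2+9-12\lambda$ for larger $z$. At the transition it is $41-44\lambda$. So the condition is $4z^2\ge12\lambda-9$ if $\lambda\ge\frac{41}{44}$, and $3z\ge\sqrt{5+4\lambda}-\sqrt{8-8\lambda}$ otherwise.
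\end{proof}

For example, SC2A is stable on the whole class \eqref{D} iff $\gamma\le0.823\ldots$. For BDF2 there is also an {\it upper} bound on $\theta$, which lies outside the range $[\frac12,2]$ sampled in \cite{HH}.

\subsection{Global error bounds}

Let $\varphi_j(t)=F_j(t,u(t))$, $A=A_0+A_1+A_2$ and $\eps_n=u(t_n)-u_n$. All $\Oh$-terms are uniform in $t\in[0,T]$, in $\dt$ and in the spatial mesh. The shift of the errors in the next proof is taken from \cite[Sect.\,3]{HH}.

\begin{Thm}\label{convthm}
Assume \eqref{D} and condition {\rm(ii)} of Theorem~\ref{main}. Let the $\varphi_j$ and their first two derivatives be $\Oh(1)$, and let $\|\eps_0\|_*,\|\eps_1\|_*=\Oh(\dt^2)$. Suppose that
\[
A_1\varphi_2'=A\psi_1+\psi_2\qquad\text{with}\qquad\|\psi_1\|_*,\ \|\psi_1'\|_*,\ \|Q_1^{-1}\psi_2\|=\Oh(1),
\]
which holds for instance if $A_1\varphi_2'=\Oh(1)$. Then $\|\eps_n\|\le\|\eps_n\|_*=\Oh(\dt^2)$ for $t_n\le T$.
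\end{Thm}
\begin{proof}
Inserting $u(t_n)$ for all $v_j$ in \eqref{method} gives defects $r_0$ and $r_j=-\theta\dt(\varphi_j(t_n)-\varphi_j(t_{n-1}))$, $j=1,2$. Their sum is the truncation error of a second-order implicit-explicit formula, and hence it is $\Oh(\dt^3)$. Elimination of the stages gives
\[
\PP(\omega)\eps_n=r_0+r_1+Q_1r_2=\Oh(\dt^3)+\theta^2\dt^2\int_{t_{n-1}}^{t_n}A_1\varphi_2'\,dt .
\]
Write $\PP=\PP_0+\PP_1\omega+\PP_2\omega^2$, and note that $\PP_0=Q_1Q_2$ and $\PP(1)=-m\dt A$. Put $\eta_n=-(\theta^2\dt/m)\int_{t_{n-1}}^{t_n}\psi_1\,dt$ and $\eta_0=\eta_1$. Then $\|\eta_n\|_*=\Oh(\dt^2)$, $\|\eta_n-\eta_{n-1}\|_*=\Oh(\dt^3)$, and
\[
\PP(\omega)(\eps_n-\eta_n)=\Oh(\dt^3)+\theta^2\dt^2\int_{t_{n-1}}^{t_n}\psi_2\,dt+\sum_{i=1}^2\PP_i(\eta_n-\eta_{n-i}).
\]
We have $\|\PP_0^{-1}v\|_*=\|Q_1^{-1}v\|\le\|v\|$, and $\|\PP_0^{-1}\PP_i\|_*\le K$ by \eqref{stab} with $n=2$. So the errors per step for $\eps_n-\eta_n$ are $\Oh(\dt^3)$ in the norm $\|\cdot\|_*$. Superposition and \eqref{stab} complete the proof.
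\end{proof}

\section{Stability for parabolic problems with mixed derivatives}\label{S4}

We now consider the constant coefficient model problem
\begin{equation}\label{model}
u_t=\sum_{j=1}^sc_j\partial_ju+\sum_{i,j=1}^sd_{ij}\partial_i\partial_ju,\qquad|d_{ij}|\le\gamma\sqrt{d_{ii}d_{jj}}\quad(i\ne j),
\end{equation}
with $(d_{ij})$ symmetric positive semi-definite and with periodic boundary conditions. Central differences with mesh-width $\Delta x$ give the eigenvalues
\begin{equation}\label{eig}
x_j=\frac{2\theta\dt\,d_{jj}}{\Delta x^2}(1-\cos\phi_j)-\ii\,\frac{\theta\dt\,c_j}{\Delta x}\sin\phi_j,\qquad
x_0=\frac{\theta\dt}{\Delta x^2}\sum_{i\ne j}d_{ij}\sin\phi_i\sin\phi_j .
\end{equation}
A method is called {\it unconditionally stable} for given $\gamma$ if the root condition holds for all such coefficients and all $\dt,\Delta x,\phi_j$.

\subsection{Advection-diffusion in two dimensions}

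For $s=2$ the eigenvalues satisfy \eqref{C}, and now $x_0$ is real. Conversely, every such triple with $\re x_j>0$ occurs if the last inequality in \eqref{C} is strict or $x_0=0$: take $\phi_1=\phi_2$ small and adjust the coefficients. Since $x_0$ is real, the stability region may be larger than in Theorem~\ref{main}. For $\xi>0$, $0<h\le1$ and $|\mu|\le1$ define
\[
q_\mu=2h+2\lambda(1+\mu)(\alpha-\nu h),\qquad M=\frac{(2h-\lambda(1+\mu)\ell)\,\xi+\alpha h}{\xi+\beta},
\]
\begin{equation}\label{Phi}
\Phi_\mu(\xi,h)=\xi^2+2q_\mu\xi+E_0-\chi^2M(M+2b).
\end{equation}

\begin{Thm}\label{real}
Consider the Adams2 and BDF2 methods for \eqref{model} with $s=2$.
\begin{itemize}
\item[\rm(a)] For any $\gamma\in[0,1]$, the method is unconditionally stable iff \eqref{W} holds and $\Phi_{\pm\gamma}\ge0$ for all $\xi>0$, $0<h\le1$. In that case $\|\eps_n\|\le K\max\{\|\eps_0\|,\|\eps_1\|\}$ in the discrete $L_2$-norm, with $K$ depending only on the method.
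\item[\rm(b)] For $\gamma\le0.85$ this is equivalent to
\[
\theta\ge\max\Big\{\frac12,\frac{1+\gamma}3\Big\}\ \ \text{(Adams2)},\qquad
\max\Big\{4-2\sqrt3,\frac{1+\gamma}{2+2/\sqrt3}\Big\}\le\theta\le4+2\sqrt3\ \ \text{(BDF2)}.
\]
\item[\rm(c)] SC2A and SC2B are unconditionally stable for $\gamma\le0.9$.
\item[\rm(d)] For $\gamma=1$ the condition is $\theta\ge2$ for Adams2, and $2\le\theta\le4+2\sqrt3$ for BDF2.
\end{itemize}
\end{Thm}

The range in (c) includes all six Heston correlations tested in \cite{HH}. Part (b) is close to the largest range on which its formulas hold. Indeed, at the lower bound for $\theta$ in (b) one finds $\Phi_{-\gamma}(0.26,0.17)<-0.03$ for Adams2 with $\gamma=0.87$, and $\Phi_{-\gamma}(0.15,0.11)<-0.01$ for BDF2 with $\gamma=0.9$.

\begin{proof}[Proof of (a) and (d)]
Condition \eqref{W} is necessary by Lemma~\ref{nec} with $\gamma=0$, so we assume it. For $x_0=2\mu\xi$ and $\omega\ne1$,
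\[
\PP/\tau=(x_1+B)(x_2+B)-\Omega,\qquad\Omega=B^2-E-2\mu\xi G .
\]
Let $|\omega|=1$ and $\sqrt\Omega=w_1+\ii w_2$ with $w_1\ge0$, and put $y=\xi+\beta$. From \eqref{EGB} we get
\[
y^2\Phi_\mu=y^4-y^2\re\Omega-\tfrac14(\im\Omega)^2=(y^2-w_1^2)(y^2+w_2^2).
\]
Thus $\Phi_\mu$ has the sign of $\xi+\beta-\re\sqrt\Omega$. If $\Phi_\mu<0$ for some $|\mu|\le\gamma$, then $x=\sqrt\Omega-B$ has $\re x>\xi$, and this remains true when $\omega$ is moved slightly into the disc. The triple $(2\mu\xi,x,x)$ then violates the root condition.

Conversely, let $\Phi_{\pm\gamma}\ge0$. By Corollary~\ref{cor}(a) we may assume $\gamma>0$. As a function of $\mu$, $\Phi_\mu$ is strictly concave if $h<1$, and affine but not constant if $h=1$. So $\Phi_\mu>0$ for $|\mu|<\gamma$. Take a triple with real $x_0$ and strict inequalities in \eqref{C}, and write $x_0=2\mu\xi$ with $\xi=\sqrt{\re x_1\re x_2}$. Then $\PP(1)=2\lambda m(x_0+S)\ne0$. A zero elsewhere on the unit circle would give
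\[
\re\sqrt\Omega=\re\sqrt{(x_1+B)(x_2+B)}\ge\sqrt{(\re x_1+\beta)(\re x_2+\beta)}\ge\xi+\beta,
\]
contradicting $\Phi_\mu>0$. These triples form a connected set, and those with $x_0=0$ are stable by Corollary~\ref{cor}(a). By continuity, all roots of $\pi$ lie in the closed unit disc whenever \eqref{C} holds with $x_0$ real.

It remains to prove the uniform bound, which implies the root condition. For $\lambda\le\frac14$ it follows from Corollary~\ref{cor}(b). Let $\lambda>\frac14$, $\eta_j=(1-x_j)/(1+x_j)$ and $t=|\eta_1\eta_2|\le1$. Then $1/p=\frac14(1+\eta_1)(1+\eta_2)$ and $S/p=\frac12(1-\eta_1\eta_2)$ have modulus at most $\frac12(1+t)$. Also $|x_0/p|\le\frac12\sqrt{(1-|\eta_1|^2)(1-|\eta_2|^2)}\le\frac12(1-t)$. The product of the roots is $(\alpha+(1-\nu\lambda)S-\nu\lambda x_0)/p$, so its modulus is at most
\[
\max\big\{\alpha+|1-\nu\lambda|,\ \tfrac12(\alpha+|1-\nu\lambda|+\nu\lambda)\big\}<1 .
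\]
One root therefore stays uniformly away from the circle, and the bound follows.

For (d), sufficiency is Corollary~\ref{cor}(b). As $h\to0$ we have $\Phi_{-1}\to\xi^2+m(1-4\lambda)\xi/(\xi+2\lambda\alpha)$, which is negative for small $\xi$ if $\lambda>\frac14$.
\end{proof}

\begin{proof}[Proof of (b) and (c)]
The bounds in (b) amount to \eqref{W} and $\lambda(1+\gamma)\le\delta_*$, where $\delta_*=1+\frac12\sqrt\nu$. They are necessary because $\Phi_\gamma(\xi,1)=\xi^2+4(1-\lambda(1+\gamma))\xi+\nu$. We prove sufficiency.

(i) {\it Reduction.} Let $\gamma\le0.85$. From \eqref{Cdef}, the bound $\sqrt f\ge2\sqrt\nu(1-\lambda)h$ and $1-\gamma^2\ge\kappa_0:=0.2775$ we obtain
\[
\frac{C+2\sqrt f}\lambda\ge\frac m\lambda+(4-m^2)\kappa_0\lambda+2m\sqrt{\kappa_0\big(4+2\alpha-4\nu\lambda+4\sqrt\nu(1-\lambda)\big)}-4m .
\]
Put $\lambda_0=0.6$ for Adams2 and $\lambda_0=0.7$ for BDF2. The right side decreases on $(0,\lambda_0]$ and exceeds $0.04$ at $\lambda_0$, so Theorem~\ref{main} applies for $\lambda\le\lambda_0$. Corollary~\ref{cor}(c) covers Adams2 with $\lambda\ge\frac{41}{44}$.

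We may thus assume $\lambda_0\le\lambda\le\lambda_1$, where $\lambda_1=\frac{41}{44}$ for Adams2 and $\lambda_1=\frac14(2+\sqrt3)$ for BDF2. It suffices to treat the largest value $\gamma=\min\{0.85,\delta_*/\lambda-1\}$ in (b), and $\gamma=0.9$ in (c). In all these cases $1\le\lambda(1+\gamma)\le\delta_*$. Put
\[
\delta=\lambda(1-\gamma),\qquad N=2h-\delta\ell,\qquad L=N+2b=\lambda(1+\gamma)\ell-2h\ge m .
\]
The value $M_0=\alpha h/\beta$ of $M$ at $\xi=0$ satisfies
\begin{equation}\label{M0}
E_0-\chi^2M_0(M_0+2b)=f/\beta^2\ge0 .
\end{equation}

(ii) {\it The inequality $\Phi_\gamma\ge0$.} Here $M=(\alpha h-L\xi)/(\xi+\beta)$ and $q_\gamma\ge-\sqrt\nu\,h+2\alpha(1-h)$. Since $\sqrt{E_0}\ge\sqrt\nu\,h+\sqrt m(1-h)$,
\[
\xi^2+2q_\gamma\xi+E_0\ge2(\sqrt m+2\alpha)(1-h)\xi .
\]
So only $M(M+2b)>0$ needs attention. If $M<0$, then with $y=L\beta/(\xi+\beta)$,
\[
0<M(M+2b)\le\frac{L\xi}{\xi+\beta}\Big(\frac{L\xi}{\xi+\beta}-2b\Big)=\frac\xi\beta\,y(N-y)\le\frac{N^2\xi}{4\beta},
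\]
and in particular $N>0$. As $N\le(2-(3+\alpha)\delta)h$ and $\beta\ge2(1-\lambda)h$, it suffices that
\[
(2-(3+\alpha)\delta)^2\le16(\sqrt m+2\alpha)(1-\lambda).
\]
This is clear for $\lambda\le\frac34$. For $\lambda\ge\frac34$ replace $\delta$ by its lower bound $2\lambda-\delta_*$. By convexity only $\lambda=\frac34$ and $\lambda=\lambda_1$ have to be checked. For Adams2 they give $4\le4$ and $0.83<1.09$. For BDF2 they give $5.2<5.9$ and $1.1<1.5$.

If $M>0$, then $\alpha=\frac13$, $b>0$ and $M\le M_0(1-L\xi/(\alpha h))$. By \eqref{M0} we get $\chi^2M(M+2b)\le E_0(1-L\xi/(\alpha h))$. Hence
\[
\Phi_\gamma\ge\xi\big(2q_\gamma+E_0L/(\alpha h)\big)\ge\xi\big(\tfrac83-2\sqrt\nu\big)>0 .
\]

(iii) {\it The inequality $\Phi_{-\gamma}\ge0$.} Now $M=rN+(1-r)M_0$ with $r=\xi/(\xi+\beta)$, and $q_{-\gamma}\ge0$. By \eqref{fdef} and $\beta\ge2\lambda\alpha(1-h)$,
\[
f/\beta\ge\kappa h,\qquad\kappa:=2\nu(1-\lambda)-\alpha/(2\lambda)\ge0 .
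\]
Convexity of $M(M+2b)$ in $M$, together with \eqref{M0}, gives
\[
\Phi_{-\gamma}/r\ \ge\ \mathcal L:=(\xi+2q_{-\gamma})(\xi+\beta)+E_0+\kappa h/\xi-\chi^2NL .
\]
This is positive if $N\le0$. For $N>0$ we use a bound $\mathcal L\ge\Psi-e_0$ of the form
\[
\Psi=\xi^2+e_1\xi+e_2h\xi+e_3h+e_4h^2+e_5h/\xi+e_6/h .
\]
In case (c), $\mathcal L$ itself has this form. In case (b) for Adams2 we use $L\le\frac32+h$ and $\delta\kappa\le0.075$, which gives
\[
(e_0,\dots,e_6)=(2-2.5\delta,\ 0,\ 4-4\delta+\kappa,\ 1-2\delta,\ 1.7-2\delta+4\kappa,\ \kappa,\ 1.5\delta).
\]
For BDF2 we use $L\le1.06+2.21h$ and $\beta\ge\frac7{15}(1-h)$. After rounding in the safe direction,
\begin{multline*}
(e_0,\dots,e_6)=(1.454-4.21\delta,\ 0.466+1.33\delta,\ 3.53-5.34\delta,\\
0.233-1.52\delta,\ 2.55-3.41\delta,\ \kappa,\ 0.706\delta).
\end{multline*}

Here $\Psi-e_0$ is affine in $(\delta,\kappa)$ and increasing in $\kappa$. Moreover $\kappa$ is concave in $\lambda$, and $\delta=\max\{0.15\lambda,2\lambda-\delta_*\}$ is piecewise affine. It therefore suffices to prove $\Psi\ge e_0$ at $\lambda_0$, at the break point $\delta_*/1.85$, and at a right end point. For Adams2 we take the end point $\lambda=1$, where $\Psi\ge0.75/h\ge0.75=e_0$. For BDF2 at $\lambda_1$ we have $\Psi\ge-0.21+1.5h^2+0.2/h>0.5>e_0$.

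In the six remaining cases all $e_i\ge0$. Let $T_0,\dots,T_6$ be the seven terms of $\Psi$ at a point $(\xi_0,h_0)$, and suppose that
\begin{equation}\label{amgm}
T_5\ge U:=2T_0+T_1+T_2,\qquad T_6\ge U':=U+T_2+T_3+2T_4 .
\end{equation}
Lower the last two coefficients so that $T_5=U$ and $T_6=U'$, and apply $t\ge1+\log t$ to each term divided by its value at $(\xi_0,h_0)$. The logarithms cancel, so that for all $\xi,h>0$
\[
\Psi\ge\Psi_*:=5T_0+3T_1+4T_2+2T_3+3T_4 .
\]
The following table lists the coefficients, with $e_0$ rounded up and the others rounded down, and a point where \eqref{amgm} holds for the listed values.
\begin{center}\small
\begin{tabular}{l|lllllll|ll|l}
case&$e_0$&$e_1$&$e_2$&$e_3$&$e_4$&$e_5$&$e_6$&$\xi_0$&$h_0$&$\Psi_*>$\\\hline
Adams2, $\lambda_0$&1.775&0&4.44&0.82&4.72&0.8&0.135&0.3&0.148&1.79\\
Adams2, break&1.696&0&3.89&0.756&2.97&0.378&0.182&0.243&0.2&1.71\\
SC2A&1.4134&0&4.4&1.333&3.484&0.666&0.0844&0.272&0.12&1.4148\\
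BDF2, $\lambda_0$&1.02&0.6&2.9&0&2.1&0.56&0.074&0.23&0.14&1.17\\
BDF2, break&0.92&0.63&2.84&0&2.11&0.197&0.09&0.155&0.19&0.97\\
SC2B&0.96&0.6&3.6&0.84&3.24&0.44&0.0475&0.18&0.1&1.01
\end{tabular}
\end{center}
In each row $\Psi_*>e_0$, which completes the proof.
\end{proof}

\subsection{Higher dimensions}

For $0\le c\le2$ define
\[
\Lambda_s(c)=\inf_{x>0}\frac{(1+x)^s-1+c}{sx}\ \ge1 .
\]
In particular $\Lambda_2(c)=1+\sqrt c$ and $\Lambda_s(1)=(s/(s-1))^{s-1}$. For $s=3$ the next lemma corresponds to the polynomial inequality in \cite[Sect.\,2.1]{HM}.

\begin{Lem}\label{ineq}
Let $s\ge2$, $0\le c\le2$ and $\eta=(\Lambda_s(c)-1)/(s-1)$. Then for all $y_1,\dots,y_s\ge0$,
\[
\prod_j(1+y_j^2)-1+c\ \ge\ \sum_jy_j^2+\eta\sum_{i\ne j}y_iy_j .
\]
\end{Lem}
\begin{proof}
For $s=2$ this reads $y_1^2y_2^2+c\ge2\sqrt c\,y_1y_2$, and for $\eta=0$ it is obvious. Let $s\ge3$ and $\eta>0$. Taking $x=1/(s-1)$ shows that $\Lambda_s(c)\le(s/(s-1))^{s-1}+(s-1)/s\le s$. Hence $\eta\le1$.

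Fix $\kappa>0$, and let $H$ be the left side minus the right side plus $\kappa\sum y_j^2$. Since
\[
H\ge\kappa\sum_j y_j^2+\sum_{i<j}(y_i^2y_j^2-2\eta y_iy_j),
\]
$H$ attains its minimum over $\mathbb R^s$, and it does so at a point with all $y_j\ge0$. At this point
\[
y_j\Big(\prod_{i\ne j}(1+y_i^2)-1+\kappa\Big)=\eta\sum_{i\ne j}y_i\qquad(j=1,\dots,s).
\]
Suppose the $y_j$ are not all equal. These equations then force them all to be positive. Let $y_1$ be the largest and $y_2$ the smallest, and put
\[
R=\prod_{j\ge3}(1+y_j^2),\qquad t=\sum_{j\ge3}y_j,\qquad w=R-1+\kappa .
\]
The first two equations are $y_1(w+Ry_2^2)=\eta(y_2+t)$ and $y_2(w+Ry_1^2)=\eta(y_1+t)$. Because $y_1\ne y_2$, they imply
\[
Ry_1y_2=w+\eta,\qquad w(y_1+y_2)=\eta t .
\]
As $\eta\le1$, the first relation gives $Ry_1y_2\ge R-1+\eta\ge R\eta$. As $w\ge\sum_{j\ge3}y_j^2\ge ty_2$, the second gives $y_2(y_1+y_2)\le\eta$. These two inequalities contradict each other.

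So all $y_j$ are equal at the minimum, and there $H\ge0$ by the definition of $\Lambda_s$. Now let $\kappa\to0$.
\end{proof}

For pure diffusion, $c_j=0$, the eigenvalues \eqref{eig} are real with $x_j\ge0$ for $j\ge1$. By \cite[Sect.\,2.1]{HM}, or directly from $\sin^2\phi\le2(1-\cos\phi)$,
\[
0\le X:=x_0+S\le S+\gamma\Sigma,\qquad\Sigma:=\sum_{i\ne j}\sqrt{x_ix_j}\le(s-1)S ,
\]
where $i,j\ge1$ in the sum. Lemma~\ref{ineq} with $y_j=\sqrt{x_j}$ therefore gives, for $a,\kappa\ge0$,
\begin{equation}\label{star}
p-1+c+aS\ge\kappa X\qquad\text{if}\quad\kappa\le1+a\quad\text{and}\quad\kappa\,(1+(s-1)\gamma)\le a+\Lambda_s(c).
\end{equation}

\begin{Thm}\label{dim}
Let $s\ge2$, $\gamma\in[0,1]$ and $-1\le\alpha<1$. Method \eqref{method} is unconditionally stable for the pure diffusion problems \eqref{model} iff
\begin{equation}\label{sharp}
\theta\ge\max\Big\{\frac12,\ \frac{1+(s-1)\gamma}{1+\Lambda_s(1+\alpha)}\Big\}.
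\end{equation}
If advection is allowed and $s\ge3$, it is not unconditionally stable for any $\alpha,\theta,\gamma$.
\end{Thm}
\begin{proof}
In the diffusion case \eqref{pi} is a real quadratic with leading coefficient $p>0$, and
\[
\pi(1)=2\lambda mX\ge0,\qquad p-\pi(0)=p-\alpha-S+\lambda\nu X\ge m>0 .
\]
By the Schur criterion the root condition is thus equivalent to $\pi(-1)\ge0$, that is, to $p+\alpha+S\ge X/\theta$. Under \eqref{sharp} this follows from \eqref{star} with $c=\nu$, $a=1$ and $\kappa=1/\theta$.

For necessity, letting $x_1\to\infty$ with all other $x_j=0$ gives $\theta\ge\frac12$. Next take $d_{jj}=1$, $d_{ij}=\gamma$ for $i\neq j$, and equal angles $\phi_j\to0$, with $x_j=x$ fixed. Then $x_0\to\gamma s(s-1)x$, so that
\[
(1+x)^s+\alpha+sx\ge sx\,(1+(s-1)\gamma)/\theta\qquad\text{for all }x>0 .
\]
This is the other bound in \eqref{sharp}.

With advection and $s\ge3$, take $x_1=x_2=x_3=\ii y$ and all other $x_j=0$. As $y\to\infty$, the polynomial \eqref{pi} has a root $\zeta=1+6\lambda m\,y^{-2}+\Oh(y^{-3})$, which lies outside the unit disc.
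\end{proof}

For $s=2$ the bound \eqref{sharp} is \eqref{old}, which is thus sharp. The instability for three advection directions is the analogue of the known one for the Douglas method \cite{Hu}.

In\,'t\,Hout \& Mishra \cite{HM} derived necessary conditions on $\theta$ for the Douglas (Do), Craig-Sneyd (CS), modified Craig-Sneyd (MCS) and Hundsdorfer-Verwer (HV) methods. They proved sufficiency for $s\le3$ and asked whether it holds for $s\ge4$, the case of HV with $\gamma=1$ being known from \cite{HW09}. The answer is yes.

\begin{Cor}
Let $s\ge2$ and $\Gamma=1+(s-1)\gamma$. For the pure diffusion problems \eqref{model}, the following necessary conditions of \cite{HM} are also sufficient for unconditional stability:
\begin{align*}
\text{\rm Do:}\quad&\theta\ge\max\Big\{\frac12,\frac{\Gamma}{2\Lambda_s(1)}\Big\},&
\text{\rm CS:}\quad&\theta\ge\max\Big\{\frac12,\frac{\Gamma-1}{2\Lambda_s(1)}\Big\},\\
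\text{\rm MCS:}\quad&\theta\ge\max\Big\{\frac14,\frac{\Gamma}{2+2\Lambda_s(1)}\Big\},&
\text{\rm HV:}\quad&\theta\ge\max\Big\{\frac14,\frac{\Gamma}{4\Lambda_s(1/2)}\Big\}.
\end{align*}
\end{Cor}
\begin{proof}
Put $z=X/\theta\ge0$. The stability functions are given in \cite[Sect.\,1.2]{HM}. For Do it is $1-z/p$. For CS, MCS and HV it is $1-z(w-z/2)/p^2$, with $w=p+\lambda S$, $w=p+S$ and $w=2p-1$, respectively. In these three cases $w\le2p$, so the function is at least $\frac12(2-z/p)^2-1\ge-1$.

It remains to show $z\le2p$ for Do and $z\le2w$ for the others. This is \eqref{star} with $(c,a,\kappa)$ equal to $(1,0,\lambda)$, $(1,\lambda,\lambda)$, $(1,1,\lambda)$ and $(\frac12,0,\frac12\lambda)$, respectively.
\end{proof}

\section{Concluding remarks}\label{S5}

For the Adams2 and BDF2 methods, unconditional stability on the model problems \eqref{model} is now characterized for every dimension and every $\gamma$, with or without advection. In two dimensions, under the condition of Theorem~\ref{main}, stability extends to non-commuting matrices such as those of Example~\ref{exa}.

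Three limitations remain. For $0.85<\gamma<1$ the criterion of Theorem~\ref{real}(a) is exact, but we have not solved it for $\theta$ in closed form. The estimates for non-commuting matrices require the starting errors to be small in the weighted norm $\|\cdot\|_*$. Finally, we have not verified \eqref{D} for the Heston discretization in \cite{HH}, which has a degenerate boundary and a Neumann condition.

\begin{thebibliography}{99}\small
\bibitem{BW} R.M. Beam, R.F. Warming, {\it Alternating direction implicit methods for parabolic equations with a mixed derivative.} SIAM J. Sci. Stat. Comput. 1 (1980), 131--159.
\bibitem{BC1} O.P. Bruno, M. Cubillos, {\it Higher-order in time ``quasi-unconditionally stable'' ADI solvers for the compressible Navier-Stokes equations in 2D and 3D curvilinear domains.} arXiv:1509.09262.
\bibitem{BC2} O.P. Bruno, M. Cubillos, {\it On the quasi-unconditional stability of BDF-ADI solvers for the compressible Navier-Stokes equations.} arXiv:1509.09213.
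\bibitem{Da} G. Dahlquist, {\it G-stability is equivalent to A-stability.} BIT 18 (1978), 384--401.
\bibitem{GHHP} S. Gonz\'alez-Pinto, E. Hairer, D. Hern\'andez-Abreu, S. P\'erez-Rodr\'iguez, {\it AMF-type W-methods for parabolic problems with mixed derivatives.} SIAM J. Sci. Comput. 40 (2018), A2905--A2929.
\bibitem{HM} K.J. in\,'t\,Hout, C. Mishra, {\it Stability of ADI schemes for multidimensional diffusion equations with mixed derivative terms.} arXiv:1205.1163.
\bibitem{HW07} K.J. in\,'t\,Hout, B.D. Welfert, {\it Stability of ADI schemes applied to convection-diffusion equations with mixed derivative terms.} Appl. Numer. Math. 57 (2007), 19--35.
\bibitem{HW09} K.J. in\,'t\,Hout, B.D. Welfert, {\it Unconditional stability of second-order ADI schemes applied to multi-dimensional diffusion equations with mixed derivative terms.} Appl. Numer. Math. 59 (2009), 677--692.
\bibitem{HWy} K.J. in\,'t\,Hout, M. Wyns, {\it Convergence of the Modified Craig-Sneyd scheme for two-dimensional convection-diffusion equations with mixed derivative term.} arXiv:1412.1959.
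\bibitem{Hu} W. Hundsdorfer, {\it A note on stability of the Douglas splitting method.} Math. Comp. 67 (1998), 183--190.
\bibitem{HH} W. Hundsdorfer, K.J. in\,'t\,Hout, {\it On multistep stabilizing correction splitting methods with applications to the Heston model.} arXiv:1709.00622.
\bibitem{HV} W. Hundsdorfer, J.G. Verwer, {\it Numerical Solution of Time-Dependent Advection-Diffusion-Reaction Equations.} Springer, 2003.
\bibitem{Wi} J.C. Willems, {\it Dissipative dynamical systems, Part I: General theory.} Arch. Rational Mech. Anal. 45 (1972), 321--351.
\end{thebibliography}

\end{document}
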